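\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bC}{{\bf C}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{On Mirror Duality for $1$-Forms on\\
Toric Calabi-Yau Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batyrev and Borisov proved that the $n$-dimensional Calabi-Yau complete
intersections $\hV$ and $\hW$ given by dual nef-partitions satisfy
$\chi(\Omega^1_{\hV})=(-1)^n\chi(\Omega^1_{\hW})$. We give a short proof.
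Both sides are read off from one signed count of pairs of lattice points
in dual faces of dual cones. The count is evaluated by Ehrhart
reciprocity and a geometric series. We also reprove the two companion
theorems: the duality for all $(0,q)$-Hodge numbers, and the duality for
all $(1,q)$-Hodge numbers of complete intersections in projective space.
\end{abstract}

\section{Introduction}

The mirror construction of Batyrev \cite{bat} and Borisov \cite{bor}
attaches two Calabi-Yau complete intersections $V$ and $W$ of dimension
$n$ to a pair of dual nef-partitions. In general these varieties are
singular, and so are their maximal projective crepant partial ($MPCP$)
desingularizations $\hV$ and $\hW$. Mirror symmetry therefore has to be
stated for the string-theoretic Hodge numbers of \cite{bd}. For $p=0,1$
these are the ordinary Hodge numbers of $\hV$ and $\hW$, and the
prediction reads
\begin{equation}
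h^{p,q}(\hV)=h^{p,n-q}(\hW).
\label{mirror}
\end{equation}
The main theorem of Batyrev and Borisov in \cite{bb} confirms the
alternating sum of these relations for $p=1$ and for every nef-partition
\cite[7.1]{bb}:
\begin{equation}
\chi(\Omega^1_{\hV})=(-1)^n\chi(\Omega^1_{\hW}).
\label{main}
\end{equation}
The same paper proves (\ref{mirror}) for $p=0$ \cite[4.16, 5.10]{bb},
and for $p=1$ when $V$ lies in a projective space and $n\geq3$
\cite[9.6]{bb}.

The proof of (\ref{main}) in \cite{bb} writes $\chi(\Omega^1_{\hV})$ as
a sum of four terms, and matches them with those of the mirror by three
separate arguments. Two are correspondences between interior lattice
points of Minkowski sums \cite[7.2, 7.4]{bb}. The third decomposes a
nef-partition into irreducible ones and passes to a finite covering
\cite[\S5]{bb}.

Later proofs treat all Hodge numbers and need heavier tools. Batyrev and
Borisov obtained the full string-theoretic duality from mixed Hodge
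structures on intersection cohomology \cite{bb-st}, and their formula
was simplified by Borisov and Mavlyutov \cite{bm}. Harder and Lee
recover the duality from irregular Hodge theory and tropical
degenerations \cite{hl}. Under smoothness assumptions there are also
proofs by toric degenerations \cite{gross} and, for hypersurfaces, by
tropical homology \cite{mr}.

Our aim is to prove (\ref{main}) by one elementary computation. Dual
nef-partitions give dual cones. We count, with signs, the pairs of
lattice points lying in the relative interiors of dual faces. Up to sign
the resulting power series is the same for $V$ and $W$, by its
definition. After normalization it begins with
$\chi(\cO_{\hV})-\chi(\Omega^1_{\hV})\,t$, and (\ref{main}) follows.
There are no terms to match, and no spectral sequence, decomposition of
nef-partitions or Hodge theory is involved.

Several ingredients are taken from earlier work. The cones come from the
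Cayley trick \cite[\S6]{dk}, and their duality was found in
\cite[4.6]{bb-cones}. Summation over pairs of lattice points in these
cones is an idea of \cite{bb-st}. Indeed, our series is, up to
normalization, what the formula \cite[4.14]{bb-st} becomes when its
first variable is set equal to $1$. The exact sequences for $\Omega^1$
are the standard ones, used also in \cite[\S6]{bb}. What we add is the
direct passage from the series to coherent Euler characteristics
(Proposition \ref{count}). No result of \cite{bb} or \cite{bb-st} is
assumed.
\medskip

Section 2 fixes notation, and Section 3 describes the faces of the cones.
Section 4 contains the proof of (\ref{main}). The last two sections,
which that proof does not need, give the companion theorems. In Section
5 we treat the $(0,q)$-Hodge numbers, again without decomposing
nef-partitions. In Section 6 we treat projective space by a shortened
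form of the argument of \cite[\S9]{bb}.

\section{Notation and standard facts}

Let $M$ and $N$ be dual lattices of rank $d$. For a convex lattice
polyhedron $\Theta\subset M_\bR$, always assumed bounded, we write
$\Theta^\circ$ for its relative interior, and $l(\Theta)$, $l^*(\Theta)$
for the numbers of lattice points in $\Theta$, $\Theta^\circ$. A point
is its own relative interior. For $u\in N_\bR$, let $\Theta(u)$ be the
face on which $\langle\cdot,u\rangle$ is minimal.

Let $X$ be a complex projective toric variety with fan in $N_\bR$. Each
$u\in N$ lies in the relative interior of exactly one cone of the fan.
We denote the corresponding orbit closure by $X_u$, so that $X_0=X$. Let
$\cL$ be a globally generated invertible sheaf on $X$ with polyhedron
$\Theta$. Its restriction to $X_u$ has polyhedron $\Theta(u)$, up to a
lattice translation. By Demazure's theorem, for $k\geq0$ the sheaf
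$\cL^k|_{X_u}$ has $l(k\Theta(u))$ independent sections and no higher
cohomology. Thus $\chi(X_u,\cL^k)$ is the Ehrhart polynomial of
$\Theta(u)$, and Ehrhart reciprocity says that
\begin{equation}
\chi(X_u,\cL^{-1})=(-1)^{\dim\Theta(u)}\,l^*(\Theta(u))
\label{ehrhart}
\end{equation}
(see \cite[\S\S9.2, 9.4]{cls}).

Now let $\Delta\subset M_\bR$ be {\em reflexive}: $0$ is an interior
point, and $\Delta^*=\{u\mid\langle\Delta,u\rangle\geq-1\}$ is again a
lattice polyhedron. Then $0$ is the only interior lattice point. Suppose
that $\Delta=\Delta_1+\cdots+\Delta_r$ is a Minkowski sum of lattice
polyhedra, and put
\[ \varphi_i(u)=-\min\langle\Delta_i,u\rangle,\qquad
\varphi=(\varphi_1,\ldots,\varphi_r):N_\bR\to\bR^r. \]
The map $\varphi$ is integral on $N$ and linear on the cone over each
facet of $\Delta^*$. We write $I=\{1,\ldots,r\}$, $n=d-r$ and
$|a|=a_1+\cdots+a_r$. For $k\geq0$, the equation $|\varphi(u)|=k$
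defines $k\,\partial\Delta^*$.

\begin{dfn}
{\rm The decomposition is a {\em nef-partition} if $\varphi(e)$ is a
standard basis vector of $\bZ^r$ for every vertex $e$ of $\Delta^*$. In
this case $\varphi_i\geq0$, so $0\in\Delta_i$. Let $\nabla_i$ be the
convex hull of $0$ and the vertices $e$ with $\varphi_i(e)=1$. By
\cite{bor}, $\nabla=\nabla_1+\cdots+\nabla_r$ is a nef-partition of a
reflexive polyhedron in $N_\bR$. It is called the {\em dual} one.}
\end{dfn}

From now on we fix a nef-partition, and $X$ is the toric variety of the
fan over a maximal projective triangulation of $\partial\Delta^*$. It is
simplicial, and its invariant prime divisors are the $X_u$ with $u\in N$,
$|\varphi(u)|=1$. Each $\Delta_i$ defines a globally generated sheaf
$\cL_i$ on $X$. For $a\in\bZ^r_{\geq0}$ the sheaf
$\cL^a=\bigotimes\cL_i^{a_i}$ has polyhedron $\sum a_i\Delta_i$.

Let $\hV\subset X$ be the common zero scheme of general sections $f_i$
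of the $\cL_i$, and put $\hV_u=\hV\cap X_u$. The same equations define
$V$ in the toric variety $\bP_\Delta$ of $\Delta$. The dual
nef-partition gives $\hW$ and $W$. We allow these varieties to be empty
or disconnected. As usual, $\Omega^1$ is the sheaf of $1$-forms that are
regular on the smooth locus.

\begin{prop}
{\rm (i)} For every $u\in N$, the Koszul complex of $f_1,\ldots,f_r$ on
$X_u$ is a resolution of $\cO_{\hV_u}$.

{\rm (ii)} There are a sheaf $\cE$ and exact sequences
\[ 0\to\bigoplus_{i\in I}\cL_i^{-1}|_{\hV}\to\cO_{\hV}^{\,d}\to\cE\to0,
\qquad
0\to\Omega^1_{\hV}\to\cE\to\bigoplus_{|\varphi(u)|=1}\cO_{\hV_u}\to0. \]
\label{standard}
\end{prop}

\pf Away from $\hV$ the Koszul complex is exact. Let $p\in\hV$ lie in a
$k$-dimensional orbit $O$. The affine chart of $O$ is a product
$U\times O$ with $U$ toric. By Bertini's theorem the $f_i|_O$ have
independent differentials at $p$. By the implicit function theorem, the
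$f_i$ can therefore replace $r$ of the local coordinates coming from
$O$. So near $p$ the inclusion $\hV\subset X$ is analytically
\begin{equation}
U\times\bC^{k-r}\subset U\times\bC^k,
\label{local}
\end{equation}
the $f_i$ are the last $r$ coordinates, and every $X_u$ through $p$ has
the form $U'\times\bC^k$. This proves (i). It also shows that the
conormal sequence
\[ 0\to\bigoplus\cL_i^{-1}|_{\hV}\to\Omega^1_X|_{\hV}
\to\Omega^1_{\hV}\to0 \]
is exact. Since $X$ is simplicial, there is an exact residue sequence
\cite[\S8.1]{cls}
\[ 0\to\Omega^1_X\to\cO_X^{\,d}\to
\bigoplus_{|\varphi(u)|=1}\cO_{X_u}\to0. \]
It stays exact on $\hV$, because ${\rm Tor}_1(\cO_{X_u},\cO_{\hV})=0$ by
(i). Dividing its first two terms by $\bigoplus\cL_i^{-1}|_{\hV}$ gives
(ii). \epf

By (\ref{local}), $\hV$ is empty or of pure dimension $n$, is the
closure of its part in the torus, and has only quotient singularities.
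The same local argument applies to general sections of globally
generated invertible sheaves on any toric variety. Their common zero
scheme is normal and is resolved by the Koszul complex.

\section{Nef-partitions and dual cones}

We pair $M\oplus\bZ^r$ with $N\oplus\bZ^r$ by
$\langle(m,a),(u,b)\rangle=\langle m,u\rangle+\sum a_ib_i$, and we set
$\deg(m,a)=|a|$, $\deg(u,b)=|b|$. The {\em Cayley cone} of the
nef-partition is
\[ C_\Delta=\{(m,a)\mid a\in\bR^r_{\geq0},\
m\in a_1\Delta_1+\cdots+a_r\Delta_r\}. \]
Let $C_\Delta^*$ be the dual cone. Recall that
$F\mapsto C_\Delta^*\cap F^\perp$ is a bijection between the faces of
the two cones, with inverse given in the same way. The dimensions of
dual faces add up to $d+r$. For a point $x$ of either cone, let
$\rho(x)$ be the dimension of the face that has $x$ in its relative
interior.

\begin{dfn}
{\rm A pair $(x,y)\in C_\Delta\times C_\Delta^*$ is {\em complementary}
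if $x$ and $y$ lie in the relative interiors of dual faces.
Equivalently, $x\in(C_\Delta\cap y^\perp)^\circ$.}
\end{dfn}

This notion is symmetric in the two cones, and a complementary pair
satisfies
\begin{equation}
\rho(x)+\rho(y)=d+r.
\label{rho}
\end{equation}

\begin{prop}
{\rm (i)} $C_\Delta^*=\{(u,\varphi(u)+c)\mid u\in N_\bR,\
c\in\bR^r_{\geq0}\}=C_\nabla$.

{\rm (ii)} Points $x=(m,a)\in C_\Delta$ and
$y=(u,\varphi(u)+c)\in C_\Delta^*$ are complementary if and only if
exactly one of $a_i,c_i$ is positive for each $i$, and $m$ lies in the
relative interior of $\sum a_i\Delta_i(u)$. In this case
\[ \rho(x)=\#\{i\mid a_i>0\}+\dim\sum a_i\Delta_i(u). \]
\label{faces}
\end{prop}

\pf For $x=(\sum a_im_i,a)$ with $m_i\in\Delta_i$, and
$y=(u,\varphi(u)+c)$ with $c\in\bR^r$, we have
\[ \langle x,y\rangle=
\sum a_i\bigl(\langle m_i,u\rangle+\varphi_i(u)\bigr)+\sum a_ic_i. \]
Each bracket is non-negative, and vanishes exactly when
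$m_i\in\Delta_i(u)$. So $y\in C_\Delta^*$ if and only if $c\geq0$. By
the piecewise linearity of $\varphi$, the cone $C_\Delta^*$ is then
generated by $\{0\}\times\bR^r_{\geq0}$ and the points $(e,\varphi(e))$,
where $e$ is a vertex of $\Delta^*$. These also generate $C_\nabla$,
which proves (i).

The same identity shows that the projection $(m,a)\mapsto a$ maps the
face $C_\Delta\cap y^\perp$ onto the orthant
$\{a\geq0\mid a_ic_i=0\mbox{ for all }i\}$, with fibres
$\sum a_i\Delta_i(u)$. A point of a convex set is relatively interior if
and only if it is so in its fibre and its projection is so in the image
\cite[Theorem 6.8]{rock}. At such a point the dimensions of the fibre
and the image add up to that of the set. This is (ii). \epf

\section{The duality for $\chi(\Omega^1)$}

\begin{theo}
For every pair of dual nef-partitions,
\[ \chi(\Omega^1_{\hV})=(-1)^{d-r}\chi(\Omega^1_{\hW}). \]
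\label{chi}
\end{theo}

We shall read both sides off from the power series
\[ S_\Delta(t)=\sum_{(x,y)}(-1)^{\rho(x)}\,t^{\deg x+\deg y}, \]
where $(x,y)$ runs over the complementary pairs of lattice points in
$C_\Delta\times C_\Delta^*$. There are finitely many of each degree.

\begin{prop}
\[ S_\Delta(t)=\Bigl(\frac{t}{1-t}\Bigr)^r
\sum_{u\in N}\ \sum_{a\in\bZ^r_{\geq0}}
\chi(\hV_u,\cL^{-a})\;t^{|\varphi(u)|+|a|}. \]
\label{count}
\end{prop}

\pf Fix $u\in N$. Let $\chi_u$ be the linear map on
$\bZ[z_1,\ldots,z_r]$ that sends $z^a$ to $\chi(X_u,\cL^{-a})$. We apply
it coefficientwise to power series in $t$.

Take $a,c\in\bZ^r_{\geq0}$ such that exactly one of $a_i,c_i$ is
positive for each $i$. By \ref{faces}(ii) and (\ref{ehrhart}), the
complementary pairs $x=(m,a)$, $y=(u,\varphi(u)+c)$ with $m\in M$
contribute
\[ (-1)^{\#\{i\,\mid\,a_i>0\}}\;\chi_u(z^a)\;t^{|\varphi(u)|+|a|+|c|} \]
to $S_\Delta(t)$. For each $i$ the choices of $(a_i,c_i)$ are $(0,k)$
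and $(k,0)$ with $k\geq1$, and
\[ \sum_{k\geq1}\bigl(t^k-t^kz_i^k\bigr)
=\frac{t}{1-t}\cdot\frac{1-z_i}{1-tz_i}. \]
The total contribution of $u$ is therefore
\[ t^{|\varphi(u)|}\Bigl(\frac{t}{1-t}\Bigr)^r
\sum_{a\in\bZ^r_{\geq0}}t^{|a|}\;
\chi_u\Bigl(z^a\prod_{i\in I}(1-z_i)\Bigr). \]
By the Koszul resolution \ref{standard}(i), the last factor equals
$\chi(\hV_u,\cL^{-a})$. \epf

\noindent{\bf Proof of Theorem \ref{chi}.}
The double sum in \ref{count} has constant term $\chi(\cO_{\hV})$. By
\ref{standard}(ii), its coefficient of $t$ is
\[ \sum_{i\in I}\chi(\hV,\cL_i^{-1})
+\sum_{|\varphi(u)|=1}\chi(\cO_{\hV_u})
=d\,\chi(\cO_{\hV})-\chi(\Omega^1_{\hV}). \]
Multiplying by $(1-t)^d$, we obtain
\begin{equation}
t^{-r}(1-t)^{d+r}S_\Delta(t)\equiv
\chi(\cO_{\hV})-\chi(\Omega^1_{\hV})\,t\pmod{t^2}.
\label{expansion}
\end{equation}
The same holds for $\nabla$ and $\hW$. Since $C_\nabla=C_\Delta^*$, the
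series $S_\Delta$ and $S_\nabla$ count the same pairs. By (\ref{rho}),
$S_\Delta=(-1)^{d+r}S_\nabla$. Comparing the coefficients of $t$ in
(\ref{expansion}) proves the theorem. \epf

\begin{exam}
{\rm For the quintic threefold, $d=4$ and $r=1$. The two pairs of degree
$1$ cancel. In degree $2$ there are $6$ pairs with $x=0$, $126$ pairs
with $y=0$, and $20$ pairs formed by an interior point of a facet of
$\Delta$ and the dual vertex of $\Delta^*$. Hence
$-\chi(\Omega^1_V)=6-126+20=-100$, in agreement with $h^{1,1}=1$ and
$h^{1,2}=101$.}
\end{exam}

\section{The duality for $(0,q)$-Hodge numbers}

\begin{theo}
For every pair of dual nef-partitions and every $q$,
\[ h^q(\cO_{\hV})=h^{n-q}(\cO_{\hW}). \]
\label{zero}
\end{theo}

We first refine (\ref{ehrhart}). The statement and its method of proof
are those of \cite[2.5]{bb}.

\begin{prop}
Let $\cL$ be a globally generated invertible sheaf with polyhedron
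$\Theta$ on a projective toric variety $Y$. Let $\pi:Y\to\bP_\Theta$ be
the toric morphism with $\pi^*\cO(1)=\cL$. Then $\pi^*$ is bijective on
the cohomology of every invertible sheaf. The cohomology of $\cL^{-1}$
lies in degree $\dim\Theta$ and has dimension $l^*(\Theta)$.
\label{vanishing}
\end{prop}

\pf For $k\gg0$ we have $H^0((R^q\pi_*\cO_Y)(k))=H^q(Y,\cL^k)$. By
Demazure's theorem this is $H^0(\cO(k))$ for $q=0$, and zero otherwise.
So $R\pi_*\cO_Y=\cO$, and the projection formula gives the first claim.
The inverse of an ample sheaf on a projective toric variety has
cohomology only in the top degree \cite{dan}. Together with
(\ref{ehrhart}) this gives the second. \epf

For $J\subset I$ put $\Delta_J=\sum_{j\in J}\Delta_j$, with
$\Delta_\emptyset=\{0\}$. Applying \ref{vanishing} to the terms of the
Koszul resolution gives the following.

\begin{coro}
Let $\cL$ be a globally generated invertible sheaf on $X$ with
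polyhedron $\Theta$. There is a spectral sequence converging to
$H^*(\hV_u,\cL^{-1})$ whose $E_1$-term has one summand for each
$J\subset I$. This summand has dimension $l^*(\Theta(u)+\Delta_J(u))$
and total degree $\dim(\Theta(u)+\Delta_J(u))-|J|$. The differentials
raise the total degree by one and lower $|J|$.
\label{koszul}
\end{coro}

For the sheaf $\cO_{\hV}$, the part of $E_1$ in total degree $q$ has
dimension
\[ e_q(\Delta)=\sum_{\dim\Delta_J-|J|=q}l^*(\Delta_J). \]

\begin{prop}
For all $q\in\bZ$ one has $e_q(\Delta)=e_{n-q}(\nabla)$.
\label{e-dual}
\end{prop}

\pf We have $0\in\Delta_J\subset\Delta$. If $m\in\Delta_J^\circ$, then
$(1+\varepsilon)m\in\Delta$ for small $\varepsilon>0$, so $m$ is
interior to $\Delta$. Thus $0$ is the only possible lattice point of
$\Delta_J^\circ$, and the same holds for $\nabla$.

Let $J'=I\setminus J$, and let ${\bf 1}_J\in\bZ^r$ be the indicator
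vector of $J$. By \ref{faces}(ii), each of the conditions
$0\in\Delta_J^\circ$ and $0\in\nabla_{J'}^\circ$ says that
$(0,{\bf 1}_J)$ and $(0,{\bf 1}_{J'})$ are complementary. When they
hold, (\ref{rho}) gives $\dim\Delta_J+\dim\nabla_{J'}=d$, so the total
degrees of $J$ and $J'$ add up to $n$. \epf

\begin{prop}
If $\hV\neq\emptyset$, then $h^q(\cO_{\hV})=e_q(\Delta)$ for all
$q\in\bZ$.
\label{degenerate}
\end{prop}

\pf We show that all differentials vanish on every non-zero summand.
This is clear for $J=\emptyset$. Let $J\neq\emptyset$,
$0\in\Delta_J^\circ$ and $k=\dim\Delta_J$. The polyhedron $\Delta_J$ is
cut out by the inequalities
$\langle m,e\rangle\geq-\sum_{j\in J}\varphi_j(e)$, where $e$ is a
vertex of $\Delta^*$. Their right sides are $0$ or $-1$, and no facet
contains $0$. So $\Delta_J$ is reflexive in its linear span, and
$P=\bP_{\Delta_J}$ has dualizing sheaf $\cO_P(-1)$.

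For $j\in J$, the polyhedron $\Delta_j$ is a summand of $\Delta_J$, so
$\cL_j$ and $f_j$ are pulled back along $\pi:X\to P$. These sections
define a complete intersection $V'\subset P$. It is not empty, since it
contains $\pi(\hV)$. Its Koszul resolution runs from $\cO_P(-1)$ to
$\cO_P$ and is self-dual. Hence the edge map
\[ H^{k-|J|}(\cO_{V'})\to H^k(\cO_P(-1)) \]
is Serre dual to the injection $H^0(\cO_P)\to H^0(\cO_{V'})$, and is
surjective. This means that all differentials of the spectral sequence
of $V'$ vanish on $H^k(\cO_P(-1))$.

The Koszul complex of $V'$ pulls back to a subcomplex of that of $\hV$.
By \ref{vanishing}, the induced map of spectral sequences sends
$H^k(\cO_P(-1))$ onto the summand of $J$. So all differentials vanish on
this summand too. \epf

\noindent{\bf Proof of Theorem \ref{zero}.}
Suppose that $\hW\neq\emptyset$. By \ref{e-dual} and \ref{degenerate},
$e_{-1}(\Delta)=e_{n+1}(\nabla)=h^{n+1}(\cO_{\hW})=0$. So no
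differential can hit the summand $H^0(\cO_X)$ of $J=\emptyset$, and
$\hV\neq\emptyset$. By symmetry, $\hV$ and $\hW$ are both empty or both
non-empty. In the first case there is nothing to prove. In the second,
apply \ref{e-dual} and \ref{degenerate}. \epf

\begin{coro}
One has $h^q(\cO_V)=h^q(\cO_W)$ for all $q$. In particular, $V$ is
non-empty, or irreducible, exactly when $W$ is.
\end{coro}

\pf Applying \ref{vanishing} to $X\to\bP_\Delta$ and the Koszul complex
gives $h^q(\cO_V)=h^q(\cO_{\hV})$, and likewise for $W$. By adjunction
the Cohen-Macaulay variety $\hW$ has trivial dualizing sheaf, so
$h^{n-q}(\cO_{\hW})=h^q(\cO_{\hW})$. Now use \ref{zero}. Since $V$ and
$W$ are normal, $h^0$ counts their irreducible components. \epf

\section{Mirrors of complete intersections in $\bP^d$}

Let $\bP_\Delta=\bP^d$. The non-zero lattice points of $\Delta^*$ are
its vertices $v_0,\ldots,v_d$. Their sum is zero, and any $d$ of them
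form a basis of $N$. A smooth complete intersection $V=\hV$ of degrees
$d_1,\ldots,d_r\geq1$, with $\sum d_i=d+1$, corresponds to a partition
of the vertices into sets $B_i$ of size $d_i$. Here $\nabla_i$ is the
convex hull of $\{0\}\cup B_i$.

\begin{theo}
If $n\geq3$, then $h^q(\Omega^1_{\hW})=h^{n-q}(\Omega^1_V)$ for
$0\leq q\leq n$.
\end{theo}

\pf By the Lefschetz theorem, $h^{p,q}(V)=\delta_{pq}$ for $p+q\neq n$.
It is therefore enough to show that
\begin{equation}
h^q(\Omega^1_{\hW})=\delta_{q,n-1}\qquad\mbox{for }q\neq1,
\label{goal}
\end{equation}
because Theorem \ref{chi} then gives the remaining case $q=1$.

By \ref{zero}, $h^q(\cO_{\hW})=0$ for $0<q<n$, and $h^n(\cO_{\hW})=1$.
The relations $h^{p,q}=h^{q,p}=h^{n-p,n-q}$ hold on projective varieties
with quotient singularities \cite[\S1]{steen}. They give (\ref{goal})
for $q=0$ and $q=n$.

For the other $q$ we apply \ref{standard} and \ref{koszul} to $\hW$, so
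$\cL_i$ and $\cE$ now refer to $\nabla$. We use one observation. Let
$\Theta_j$ be faces of some of the $\nabla_j$, and suppose that some
$v_k$ lies in none of them. Since the other vertices form a basis, the
$\Theta_j$ are unimodular simplices, and a sum $\sum a_j\Theta_j$ with
integers $a_j\geq1$ is a direct product. Consequently
\begin{equation}
l^*\Bigl(\sum a_j\Theta_j\Bigr)\neq0\quad\mbox{only if}\quad
a_j>\dim\Theta_j\ \mbox{ for all }j.
\label{product}
\end{equation}

First let $w\in M$ be non-zero. Some $v_k$ has $\langle w,v_k\rangle>0$,
and so lies in no $\nabla_j(w)$. By (\ref{product}),
$l^*(\nabla_J(w))=0$ unless $\nabla_J(w)$ is a point. By \ref{koszul},
$\cO_{\hW_w}$ has no cohomology in positive degrees. The second sequence
of \ref{standard}(ii) now gives
\[ h^q(\Omega^1_{\hW})=h^q(\cE)\qquad\mbox{for }q\geq2. \]

Next consider the spectral sequence of $\cL_i^{-1}|_{\hW}$, whose
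polyhedra are $\nabla_i+\nabla_J$. If $J\cup\{i\}\neq I$, then by
(\ref{product}) the summand of $J$ vanishes unless $J=\{i\}$ and
$d_i=1$, in which case its total degree is $0$. The set
$J=I\setminus\{i\}$ contributes dimension $l^*(\nabla)=1$ in degree
$n+1$. The set $J=I$ contributes in degree $n$, with dimension
$h^0(\cL_i)=d_i+1$ by Serre duality on the ambient toric variety. Since
$\dim\hW=n$, nothing survives in degree $n+1$. Hence
\[ h^q(\hW,\cL_i^{-1})=0\quad(0<q<n),\qquad h^n(\hW,\cL_i^{-1})=d_i. \]

The first sequence of \ref{standard}(ii) now gives $H^q(\cE)=0$ for
$1\leq q\leq n-2$, together with an exact sequence
\[ 0\to H^{n-1}(\cE)\to\bC^{d+1}\to\bC^d\to H^n(\cE)\to0. \]
As $h^n(\cE)=h^n(\Omega^1_{\hW})=0$, we obtain $h^{n-1}(\cE)=1$. This
proves (\ref{goal}). \epf

\end{document}
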